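\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\J}{\mathcal J}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal dispersion on step 2 groups of constant rank]{A necessary and sufficient condition for optimal Schr\"odinger dispersion on step 2 stratified Lie groups of constant rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

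\begin{abstract}
We study the Schr\"odinger equation of a sublaplacian on a step~2 stratified Lie group with second layer of dimension~$p$ and radical index~$k$. Bahouri, Fermanian-Kammerer and Gallagher introduced a maximal rank assumption in order to obtain the decay rate $|t|^{-(k+p-1)/2}$ for strictly spectrally localized data. We prove that if the canonical skew-symmetric form has constant rank, as on every M\'etivier group, this assumption is necessary and sufficient for that rate, and is equivalent to the convexity of the eigenvalues of the form. The eigenvalues may cross in any way, and the strict localization is removed. Strichartz estimates follow. If the rank is not constant, we show that the assumption remains necessary, but implies no rate of decay.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Dispersive inequalities}
A dispersive inequality bounds the $L^\infty$ norm of a solution by a negative power of time and an $L^1$ norm of the data. It is the usual route to Strichartz estimates~\cite{keeltao}. For sublaplacians, its validity depends strongly on the group. Bahouri, G\'erard and Xu~\cite{bgx} found that the Schr\"odinger equation on the Heisenberg group does not disperse. Del Hierro~\cite{hierro} obtained the sharp rate $|t|^{-(p-1)/2}$ on H-type groups with center of dimension~$p$. Bahouri, Fermanian-Kammerer and Gallagher~\cite[Theorem~1]{bfg} then stated the rate $|t|^{-(k+p-1)/2}$ for the step~2 groups satisfying Assumption~\ref{key} below, and for strictly spectrally localized data. Because of this localization they left Strichartz estimates open.

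The later dispersive and Strichartz estimates known to us concern Heisenberg and H-type groups; see~\cite{songtan} for general functions of the sublaplacian and~\cite{bbg,bf} for estimates based on Fourier restriction. On M\'etivier groups, Martini and M\"uller~\cite{mm} treat the different problem of fixed time $L^p$ bounds for waves.

Our goal is to remove the strict localization from the theorem of~\cite{bfg}, and to decide whether its assumption is necessary and whether it is sufficient.

\subsection{Stratified Lie groups}
Let $G$ be a connected, simply connected Lie group with Lie algebra $\mathfrak g=\mathfrak v\oplus\mathfrak z$, where $[\mathfrak v,\mathfrak v]=\mathfrak z\neq\{0\}$ and $[\mathfrak g,\mathfrak z]=\{0\}$. We fix scalar products on $\mathfrak v$ and $\mathfrak z\simeq\R^p$ and use exponential coordinates $(x,z)$. The canonical skew-symmetric form is
\[
B(\lambda)(x,x')=\lambda([x,x'])=\langle J_\lambda x,x'\rangle,\qquad\lambda\in\mathfrak z^*.
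\]
Any injective linear family $\lambda\mapsto J_\lambda$ of skew-symmetric maps defines such a group. The matrix $A(\lambda):=iJ_\lambda$ is Hermitian, with spectrum symmetric about~$0$. Let $2d$ be its maximal rank, and let $\eta_1(\lambda)\ge\dots\ge\eta_d(\lambda)\ge0$ be its $d$ largest eigenvalues. We set
\[
k=\dim\mathfrak v-2d,\qquad Q=2d+k+2p,\qquad\sigma=\frac{k+p-1}2\cdotp
\]
Let $\Lambda$ be the Zariski-open cone where $A(\lambda)$ has the largest number of distinct eigenvalues. On $\Lambda$ the multiplicities are locally constant, the $\eta_j$ are positive, and the $\eta_j$ and their eigenprojections are analytic. We often use Rellich's theorem~\cite[Chapter~II, \S6]{kato}: the eigenvalues and eigenprojections of a Hermitian matrix depending analytically on one real variable can be arranged in analytic branches.

We say that $G$ has \emph{constant rank} if $B(\lambda)$ has rank $2d$ for all $\lambda\ne0$, that is, if
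\begin{equation}\label{constantrank}
\eta_d(\lambda)\ge c|\lambda|\quad\text{for some }c>0 .
\end{equation}
The groups of constant rank with $k=0$ are the M\'etivier groups.

\subsection{The Fourier transform}
We recall what we need from~\cite[Sections~1.3 and~2.2]{bfg}. The sublaplacian $\Delta_G$ is the sum of the squares of the left invariant fields of an orthonormal basis of~$\mathfrak v$. The Fourier transform $\mathcal F(f)(\lambda,\nu)$, where $\lambda\in\Lambda$ and $\nu\in\mathfrak r_\lambda:=\ker J_\lambda$, is an operator on $L^2(\R^d)$, and
\[
\mathcal F(-\Delta_Gf)(\lambda,\nu)=\mathcal F(f)(\lambda,\nu)\big(H(\lambda)+|\nu|^2\big).
\]
The operator $H(\lambda)$ has a basis of Hermite eigenfunctions $h_{\alpha,\eta(\lambda)}$, $\alpha\in\N^d$, with eigenvalues
\[
\zeta(\alpha,\lambda)=\sum_{j=1}^da_j\eta_j(\lambda),\qquad a_j:=2\alpha_j+1 .
\]
We write $\zeta_0=\zeta(0,\cdot)$ and $\Pf=\eta_1\cdots\eta_d$. By the inversion formula, the multiplier $F(H(\lambda),|\nu|^2)$ acts by right convolution with
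\begin{equation}\label{inversion}
\kappa\sum_{\alpha\in\N^d}\int_\Lambda\int_{\mathfrak r_\lambda}e^{i\lambda(z)+i\nu\cdot x}F\big(\zeta(\alpha,\lambda),|\nu|^2\big)G_\alpha(\lambda,x)\Pf(\lambda)\,d\nu\,d\lambda .
\end{equation}
Here $\kappa>0$ is a constant, and the diagonal matrix coefficients $G_\alpha$ are given by the classical formula~\cite[Chapter~1]{folland}
\[
G_\alpha(\lambda,x)=\prod_{j=1}^d\mathcal L_{\alpha_j}\big(\eta_j(\lambda)|\langle x,e_j(\lambda)\rangle|^2\big),\qquad\mathcal L_n(s)=e^{-s/2}L_n(s),
\]
where the $L_n$ are the Laguerre polynomials and the $e_j(\lambda)$ are orthonormal eigenvectors of $A(\lambda)$ for the $\eta_j(\lambda)$.

\begin{definition}
A function $f\in L^1(G)$ is \emph{localized below} $R^2$ if $\mathcal F(f)(\lambda,\nu)h_{\alpha,\eta(\lambda)}=0$ whenever $\zeta(\alpha,\lambda)>R^2$. It is \emph{strictly spectrally localized} in a compact interval $\mathcal C\subset(0,\infty)$ if this vector vanishes unless all the numbers $a_j\eta_j(\lambda)$ belong to~$\mathcal C$.
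\end{definition}

The second notion is that of~\cite{bfg}, and it implies the first for some~$R$. The first also holds for every $f$ whose spectrum with respect to $-\Delta_G$ lies in $[0,R^2]$.

\subsection{Examples}\label{examples}
All the following groups have constant rank.

\subsubsection{Groups with one frequency} One has $\eta_j(\lambda)=|\lambda|$ on H-type groups, on the free step~2 group with three generators ($p=3$, $k=1$), and on the Heisenberg--Reiter group with relations $[X_0,X_j]=Z_j$, $1\le j\le p$ (where $k=p-1$). In the last two cases the radical moves with~$\lambda$.

\subsubsection{Deformations of the quaternionic group} Let $\mathfrak v$ be the quaternions and $\mathfrak z^*$ the imaginary quaternions. Let $J_\lambda x=\lambda x+x\,(T\lambda)$, where $T$ is a linear map of $\mathfrak z^*$ with $\|T\|<1$. The $\eta_j$ are $|\lambda|\pm|T\lambda|$. They are convex if $T$ is a small multiple of a given invertible map. If $T$ has rank two, $\eta_2$ is not convex near $\ker T$, however small $T$ is.

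\subsubsection{Singular crossings} Take a convex example of the previous kind, with $T$ invertible and not conformal. The maps
$i\left(\begin{smallmatrix}\lambda_0&A(\lambda)\\A(\lambda)&-\lambda_0\end{smallmatrix}\right)$
on $\C^8\simeq\R^{16}$ define a M\'etivier group with $p=4$. Its frequencies $\big(\lambda_0^2+(|\lambda|\pm|T\lambda|)^2\big)^{1/2}$ are convex. They meet along the axis $\lambda=0$, where they are not~$C^2$.

\subsection{Main results}
Throughout, $f(t)=e^{-it\Delta_G}f_0$ is the solution of
\[
(i\partial_t-\Delta_G)f=0,\qquad f_{|t=0}=f_0 .
\]
The following condition was introduced in~\cite{bfg}.

\begin{assumption}\label{key}
For all $\alpha\in\N^d$ and $\lambda\in\Lambda$, the Hessian $D^2_\lambda\zeta(\alpha,\lambda)$ has rank $p-1$.
\end{assumption}

\begin{theorem}\label{main}
Let $G$ be a step~$2$ stratified Lie group of constant rank. The following properties are equivalent.
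\begin{itemize}
\item[(i)] Assumption~{\rm\ref{key}} holds.
\item[(ii)] $D^2\eta_j\ge0$ on $\Lambda$ for $1\le j\le d$.
\item[(iii)] There is a constant $C$ such that for all $R>0$, all $f_0\in L^1(G)$ localized below $R^2$ and all $t\ne0$,
\begin{equation}\label{disp}
\|f(t)\|_{L^\infty(G)}\le\frac{C\,R^{2d+2p}}{|t|^{\frac k2}\,(1+R^2|t|)^{\frac{p-1}2}}\,\|f_0\|_{L^1(G)} .
\end{equation}
\item[(iv)] For every strictly spectrally localized $f_0\in\mathcal S(G)$, one has $\|f(t)\|_{L^\infty(G)}=o(t^{-\sigma+\frac16})$ as $t\to+\infty$.
\end{itemize}
The rate $|t|^{-\sigma}$ in~\eqref{disp} is sharp.
\end{theorem}

Thus the rate $|t|^{-\sigma}$ either holds without strict localization, or fails by at least $|t|^{1/6}$ even with it. By Section~\ref{examples}, both cases occur arbitrarily close to an H-type group.

The argument of~\cite{bfg} works with the coordinates adapted to $B(\lambda)$ as if they did not depend on~$\lambda$. It also uses bounds on all derivatives of the $\eta_j$ up to the boundary of~$\Lambda$, and a nondegeneracy of the Hessians that is uniform in~$\alpha$. Theorem~\ref{main} requires none of this. Its conclusion can be summed over the ordinary Littlewood--Paley blocks $\Delta_n=\varphi(-4^{-n}\Delta_G)$, where $\varphi\in C_c^\infty(0,\infty)$ and $\sum_{n\in\mathbb Z}\varphi(4^{-n}\,\cdot)=1$.

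\begin{corollary}\label{cor}
Let $G$ have constant rank and satisfy Assumption~{\rm\ref{key}}. Then for $f_0\in\mathcal S(G)$,
\[
\|f(t)\|_{L^\infty(G)}\le C|t|^{-\sigma}\sum_{n\in\mathbb Z}2^{n(Q-2\sigma)}\|\Delta_nf_0\|_{L^1(G)} .
\]
If moreover $\sigma>0$, $2\le q\le\infty$, $2\le r<\infty$ and $\frac1q+\frac\sigma r\le\frac\sigma2$, then
\[
\|f\|_{L^q(\R;L^r(G))}\le C\|(-\Delta_G)^{s/2}f_0\|_{L^2(G)},\qquad s=Q\Big(\frac12-\frac1r\Big)-\frac2q\cdotp
\]
\end{corollary}

The next result shows that Assumption~\ref{key} is necessary on every group, and that it is not sufficient without~\eqref{constantrank}.

\begin{theorem}\label{lower}
{\rm(a)} Let $G$ be any step~$2$ stratified Lie group. If $D^2_\lambda\zeta(\alpha,\lambda^*)$ has rank $r$ for some $\alpha\in\N^d$ and $\lambda^*\in\Lambda$, there are $c>0$ and a strictly spectrally localized $f_0\in\mathcal S(G)$ such that
\[
\|f(t)\|_{L^\infty(G)}\ge c\,t^{-\sigma+\frac{p-1-r}6}\qquad\text{for }t\ge1 .
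\]
{\rm(b)} Let $\omega(t)>0$ tend to $0$ as $t\to+\infty$. There is a group of dimension $10$, with $p=2$ and $k=0$, which satisfies Assumption~{\rm\ref{key}} and on which
\[
\sup\frac{\|f(t)\|_{L^\infty(G)}}{\omega(t)\|f_0\|_{L^1(G)}}=\infty .
\]
The supremum is over $t\ge1$ and nonzero $f_0\in\mathcal S(G)$ strictly spectrally localized in $[1,20]$.
\end{theorem}

Condition~\eqref{constantrank} is absent from the statement of~\cite[Theorem~1]{bfg}, but it is used in Section~3.3 of that paper, where each $\eta_j$ is bounded below on a fixed ring. Part~(b) shows that the statement is false if the condition is simply omitted. We do not decide whether convexity of the $\eta_j$, together with a uniform form of Assumption~\ref{key}, can replace~\eqref{constantrank}.

\subsection{Strategy of the proof of Theorem~\ref{main}}
As in~\cite{bgx,hierro,bfg}, we expand the kernel over Hermite modes and rescale~$\lambda$. Near a crossing the individual modes are singular. We therefore keep their sum, which is the trace of a smooth operator on a Fock space.

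Convexity bounds the second derivatives of the $\eta_j$. This lets us block diagonalize the propagator on small balls, with uniform estimates. An integration by parts then confines each mode to a semialgebraic set, on which the gradient of the phase is dominated by the speed of rotation of the eigenspaces. The main point is to bound the measure of this set well enough to sum over the modes. We do so by showing that, along a curve, the eigenspaces can rotate quickly in the direction of the acceleration only if the eigenvalues are strongly curved in the direction of the velocity.

Crossings raise related difficulties for hyperbolic systems; see~\cite{mz} for block reductions and~\cite{liess} for crystal acoustics. Theorem~\ref{lower} rests on a Knapp-type example and on Liouville-type numbers. Diophantine effects on step~2 groups also appear, for spectral multipliers, in the work of Yang~\cite{yang}.

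\subsection{Organization of the paper}
Section~\ref{sec:explicit} reduces~\eqref{disp} to an oscillatory integral. Section~\ref{sec:end} proves (i)$\Leftrightarrow$(ii)$\Rightarrow$(iii) and Corollary~\ref{cor}. Section~\ref{sec:opt} proves Theorem~\ref{lower} and completes the proof of Theorem~\ref{main}. The Appendix contains two facts on algebraic functions. The letters $C,c$ denote positive constants which may change from line to line.

\section{Explicit representation of the solutions}\label{sec:explicit}
In this section and the next, $G$ has constant rank.

\subsection{The convolution kernel}
Let $c_0=\min_{|\gamma|\ge1/2}\eta_d(\gamma)$, and let $\theta\in C_c^\infty(-c_0,c_0)$ be real and equal to $1$ on $[0,c_0/2]$. By the dilations $(x,z)\mapsto(sx,s^2z)$, it suffices to prove~\eqref{disp} for $R^2=c_0/2$. We may assume $f_0\in L^1\cap L^2$, since convolution on the left with an approximate identity preserves the localization.

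Apply~\eqref{inversion} to $F(\zeta,|\nu|^2)=\theta(\zeta)e^{it\zeta}e^{-(\varepsilon-it)|\nu|^2}$, compute the Gaussian integral in~$\nu$, and let $\varepsilon\to0$. The passage to the limit is justified by $|G_\alpha|\le1$ and $\sum_\alpha\int|\theta(\zeta(\alpha,\lambda))|\Pf(\lambda)\,d\lambda<\infty$. We obtain $f(t)=f_0*k_t$, where
\begin{equation}\label{kernel}
|k_t(x,z)|=\frac{C}{|t|^{k/2}}\Big|\sum_\alpha\int_\Lambda e^{i\lambda(z)+it\zeta(\alpha,\lambda)-i\frac{|x_\lambda|^2}{4t}}\,\theta(\zeta(\alpha,\lambda))\,G_\alpha(\lambda,x)\Pf(\lambda)\,d\lambda\Big|
\end{equation}
and $x_\lambda$ is the orthogonal projection of $x$ on $\mathfrak r_\lambda$. We have to bound this uniformly in $(x,z)$. By conjugation we may take $t>0$.

\subsection{Transformation of $k_t$: expression as a trace}
On the symmetric Fock space over $\C^d$, an orthonormal basis of $\C^d$ determines annihilation and creation operators $b_j,b_j^*$ and an orthonormal basis $(h_\alpha)_{\alpha\in\N^d}$, with $b_j^*b_jh_\alpha=\alpha_jh_\alpha$. A unitary matrix $U$ acts by a unitary operator $\Gamma(U)$, and $\Gamma(e^X)=e^{d\Gamma(X)}$, where $d\Gamma(X)=\sum X_{jl}b_j^*b_l$. For $y\in\C^d$, the Weyl operator $W(y)=\exp\sum(y_jb_j^*-\bar y_jb_j)$ is unitary, and
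\[
\langle W(y)h_\alpha,h_\alpha\rangle=\prod_j\mathcal L_{\alpha_j}(|y_j|^2);
\]
see~\cite[Chapter~1]{folland}. Let $\mathfrak F_m$ be the span of the $h_\alpha$ with $2|\alpha|+d\le m$, and $\Pi_m$ the orthogonal projection on it. Then $\dim\mathfrak F_m\le m^d$, and $\mathfrak F_m$ is invariant under $\Gamma$ and $d\Gamma$. None of $\Gamma$, $d\Gamma$, $W$, $\mathfrak F_m$ depends on the basis.

By~\eqref{constantrank}, the projection $P_+(\gamma)$ on the positive spectral subspace of $A(\gamma)$ is analytic for $\gamma\ne0$. Let $1/2\le|\gamma_*|\le2$, and let $O_*$ be an isometry of $\C^d$ onto the range of $P_+(\gamma_*)$. On a small ball $\Omega$ with center $\gamma_*$ and radius less than $1/4$, set
\[
O=P_+O_*(O_*^*P_+O_*)^{-1/2},\qquad M=O^*AO,\qquad\mathcal H=2\,d\Gamma(M)+\tr M .
\]
Then $O(\gamma)$ is an isometry onto the range of $P_+(\gamma)$, and $M(\gamma)$ is a Hermitian matrix with eigenvalues $\eta_j(\gamma)$. The map $M$ is semialgebraic and extends holomorphically near $\overline\Omega$. Computing in an eigenbasis of $M(\gamma)$, we find for compactly supported $F$ and $m>0$
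\begin{equation}\label{trace}
\sum_\alpha F\Big(\zeta\big(\alpha,\frac\gamma m\big)\Big)G_\alpha\big(\frac\gamma m,x\big)=\tr\Big(W\big(m^{-1/2}M^{1/2}O^*x\big)\,F\big(\frac{\mathcal H}m\big)\Big).
\end{equation}

\subsection{Transformation of $k_t$: change of variable}
Write $1=\sum_{m\in2^{\mathbb Z}}\sum_\chi\chi(m\lambda)$ for $\lambda\neq0$. Here $\chi$ runs over finitely many smooth functions, each supported in $\{1/2\le|\gamma|\le2\}$ and in the concentric half of a ball $\Omega$ as above. In each term set $\gamma=m\lambda$. By the choice of~$\theta$, only the $\alpha$ with $2|\alpha|+d\le m$ contribute. Hence $m\ge1$ and $a_j\le m$. Put
\[
\tau=\frac tm,\qquad\xi(\gamma)=\frac1mO(\gamma)^*x .
\]
Since $x$ is real, $|x_\lambda|^2=|x|^2-2m^2|\xi|^2$. Thus~\eqref{kernel} and~\eqref{trace} give
\[
|k_t(x,z)|\le Ct^{-\frac k2}\sum_\chi\sum_{m\in2^{\N}}m^{-d-p}|\mathcal I_m|,\qquad
\mathcal I_m=\int e^{i\gamma(z)/m}\tr_{\mathfrak F_m}\big(\mathcal W(\gamma)e^{i\tau\mathcal H(\gamma)}\big)\,d\gamma,
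\]
where
\[
\mathcal W=\chi\,\det M\;e^{im^2|\xi|^2/(2t)}\;\Pi_mW\big(\sqrt m\,M^{1/2}\xi\big)\Pi_m\;\theta(\mathcal H/m).
\]

\begin{proposition}\label{reduction}
Estimate~\eqref{disp} holds provided that, uniformly in $x$, $z$ and $m$,
\begin{equation}\label{goal}
|\mathcal I_m|\le Cm^d\Big(\frac m{\sqrt t}\Big)^{p-1}\qquad\text{for }t\ge m^2 .
\end{equation}
\end{proposition}

\begin{proof}
Trivially $|\mathcal I_m|\le Cm^d$, so~\eqref{goal} then holds for all $t>0$. It remains to note that
\[
\sum_{m\in2^\N}m^{-p}\min\big(1,(m/\sqrt t)^{p-1}\big)\le2\min\big(1,t^{-(p-1)/2}\big).\qedhere
\]
\end{proof}

From now on $t\ge m^2$, so that $\tau\ge1$. We define a seminorm and a Euclidean norm on $\R^p$ by
\[
w(e)=\frac{|A(e)x|}m,\qquad|e|_*^2=t|e|^2+m^2w(e)^2 .
\]

\begin{lemma}\label{amplitude}
For all $n,n'\in\N$ and $e\in\R^p$, one has $\|\partial_e^n\mathcal W(\gamma)\|\le C_{n,n'}|e|_*^n(1+w(\gamma))^{-n'}$.
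\end{lemma}

\begin{proof}
The commutation relations give
\[
2\partial_{y_j}W=b_j^*W+Wb_j^*,\qquad-2\partial_{\bar y_j}W=b_jW+Wb_j,\qquad y_jW=[b_j,W].
\]
A product of $n$ operators $b_j,b_j^*$ has norm $O(m^{n/2})$ on $\mathfrak F_m$. Therefore
\[
\|\Pi_m\partial^\beta W(y)\Pi_m\|\le C_{\beta,n'}\,m^{|\beta|/2}\big(1+|y|/\sqrt m\big)^{-n'}.
\]
Next, $\xi=m^{-1}M^{-1}O^*A(\gamma)x$, and $2|O^*Ax|^2=|Ax|^2$ because $x$ is real. Hence $|\xi|$ is comparable to $w(\gamma)$. Since $A$ is linear,
\[
|\partial_e^n\xi|\le C_n(1+w(\gamma))(|e|+w(e))^n\le C_n(1+w(\gamma))(2|e|_*/m)^n .
\]
Finally, the derivatives of $\mathcal H/m$ are bounded on $\mathfrak F_m$ uniformly in~$m$. So are those of $\theta(\mathcal H/m)$, by Fourier inversion for $\theta$ and Duhamel's formula. The chain rule and the Leibniz rule conclude the proof.
\end{proof}

\section{End of the proof of the dispersive estimate}\label{sec:end}

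\subsection{Convexity of the frequencies}

\begin{proposition}\label{convex}
The function $\zeta_0$ is analytic on $\R^p\setminus\{0\}$, and $D^2\zeta_0(\lambda)(e,e)>0$ whenever $e\notin\R\lambda$. Properties {\rm(i)} and {\rm(ii)} of Theorem~{\rm\ref{main}} are equivalent.
\end{proposition}

\begin{proof}
Analyticity follows from $\zeta_0=\tr(AP_+)$. Let $(e_j)$ be a full orthonormal eigenbasis of $A(\lambda)$, with eigenvalues $\mu_j$. The second order perturbation formula reads
\[
D^2\zeta_0(\lambda)(e,e)=2\sum_{\mu_j>0\ge\mu_l}\frac{|\langle A(e)e_j,e_l\rangle|^2}{\mu_j-\mu_l}\cdotp
\]
If this vanishes, $A(e)$ commutes with $P_+(\lambda)$. Then $P_+(\lambda+se)=P_+(\lambda)$ and $\zeta_0(\lambda+se)$ is affine for small~$s$. If $e\notin\R\lambda$, it is affine on all of $\R$ by analyticity. This is impossible, since it tends to $+\infty$ at both ends.

By homogeneity, $\lambda$ lies in the kernel of each $D^2\eta_j(\lambda)$. Under (ii) we have $D^2\zeta(\alpha,\cdot)\ge D^2\zeta_0$, and (i) follows.

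Assume now (i), and suppose that $D^2\eta_j(\lambda^*)$ has a negative eigenvalue at some $\lambda^*\in\Lambda$. Let $U\subset\Lambda$ be a small ball about $\lambda^*$ in the hyperplane $\lambda^*+(\lambda^*)^\perp$. For $\lambda\in U$, let $s(\lambda)$ be the least $s$ such that $D^2\eta_j(\lambda)+sD^2\zeta_0(\lambda)\ge0$ on $(\lambda^*)^\perp$. This function is continuous and positive, and for $s=s(\lambda)$ the matrix has rank at most $p-2$. If $s=(2n+1)/(2n')$ with positive integers $n,n'$, then $2n'(\eta_j+s\zeta_0)$ is one of the functions $\zeta(\alpha,\cdot)$. By (i), $s(\lambda)$ avoids this dense set of values, so it is a constant $s>0$.

Thus $\psi=\eta_j+s\zeta_0$ is convex on $U$, with everywhere degenerate Hessian. By the constant rank theorem, applied where this Hessian has its largest rank, the gradient of $\psi_{|U}$ takes the same value at two distinct points. By convexity, $\psi$ is affine on the segment joining them. The line through this segment avoids~$0$. Along it, $\eta_j$ continues as an analytic eigenvalue $\mu$ of~$A$, which stays positive by~\eqref{constantrank}. Then $\mu+s\zeta_0$ is affine on the whole line and tends to $+\infty$ at both ends, a contradiction.
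\end{proof}

In the rest of this section we assume (ii). Near $\overline\Omega$ we then have
\begin{equation}\label{hess}
0\le D^2\eta_j\le D^2\zeta_0\le C\ \text{ on }\Lambda,\qquad D^2\zeta_0(e,e)\ge c|e|^2\ \text{ for }e\perp\gamma_* .
\end{equation}

\subsection{Non-stationary phase argument}
For $\gamma\in\Omega\cap\Lambda$, let $\pi_j$ be the orthogonal projection on $\ker(M-\eta_j)$. We set
\begin{gather*}
\rho_{jl}=|\eta_j-\eta_l|^{1/2}+|\nabla\eta_j-\nabla\eta_l|,\qquad K_{jl}(e)=\|\pi_j(\partial_e\pi_l)\pi_l\|,\\
E_{jl}(e)=\min(1,\sqrt\tau\rho_{jl})\,K_{jl}(e).
\end{gather*}
Note that $K_{jl}=0$ if $\pi_j=\pi_l$. For $2|\alpha|+d\le m$ we define
\[
\Phi_\alpha(\gamma)=\tau\zeta(\alpha,\gamma)+\frac{\gamma(z)}m,\qquad F_\alpha(\gamma,e)=|e|_*+\sum_{j,l}\sqrt{a_ja_l}\,E_{jl}(e),
\]
\[
L_\alpha(\gamma)=\max\Big(1,\ w(\gamma),\ \sup_{e\ne0}\frac{|\partial_e\Phi_\alpha(\gamma)|}{F_\alpha(\gamma,e)}\Big).
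\]
We write $B_r$ for the open ball of $\C^p$ with center $0$ and radius~$r$. A holomorphic matrix function on $B_r$ is called a \emph{gauge} if it is unitary at real points and equals $\Id$ at~$0$. The next two lemmas are proved in Sections~\ref{proofA} and~\ref{proofB}.

\begin{lemma}\label{lemA}
Let $\gamma\in\Omega\cap\Lambda$ and $\tau\ge1$. Let $D(u)$ be the matrix equal to $\eta_j(\gamma)+\nabla\eta_j(\gamma)\cdot u$ on the range of $\pi_j(\gamma)$. There are gauges $V_0,V_1$ on $B_{c/\sqrt\tau}$, bounded by $C$, such that
\[
e^{2i\tau M(\gamma+u)}V_0(u)=V_1(u)e^{2i\tau D(u)}
\]
and $\|\pi_j\,\partial_eV(0)\,\pi_l\|\le CE_{jl}(e)$ for $V=V_0,V_1$. The constants do not depend on $\gamma$ or~$\tau$.
\end{lemma}

\begin{lemma}\label{lemB}
For $L\ge1$, the set $\{\gamma\in\Omega\cap\Lambda:L_\alpha(\gamma)\le L\}$ has measure at most $C(Lm/\sqrt t)^{p-1}$, with $C$ independent of $L,\alpha,m,t,x,z$.
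\end{lemma}

\begin{proof}[Proof of~\eqref{goal}]
Let $\phi$ be a smooth function of $|u|_*^2$, of integral one and supported in $\{|u|_*\le c_1\}$, where $c_1$ is a small constant. Taking a fixed profile, we have $\|\partial_e^n\phi\|_{L^1}\le C_n|e|_*^n$. On the support of $\phi$,
\begin{equation}\label{support}
|u|\le c_1t^{-1/2}\le c_1\tau^{-1/2},\qquad w(u)\le1 .
\end{equation}
If $\mathcal T$ denotes the integrand of $\mathcal I_m$, then
$\mathcal I_m=\int_{\Omega\cap\Lambda}\int\phi(u)\mathcal T(\gamma+u)\,du\,d\gamma$.

Fix $\gamma$, and define the $h_\alpha$ by an eigenbasis of $M(\gamma)$. We have $e^{i\tau\mathcal H}=e^{i\tau\tr M}\Gamma(e^{2i\tau M})$. Computing the trace in the basis $\Gamma(V_0(u))h_\alpha$ and using Lemma~\ref{lemA}, we get
\[
\mathcal T(\gamma+u)=\sum_{2|\alpha|+d\le m}e^{i\Phi_\alpha(\gamma)+i\nabla\Phi_\alpha(\gamma)\cdot u}\,\psi_\alpha(u),
\]
\[
\psi_\alpha(u)=e^{i\tau\tr(M(\gamma+u)-D(u))}\big\langle\mathcal W(\gamma+u)\Gamma(V_1(u))h_\alpha,\Gamma(V_0(u))h_\alpha\big\rangle .
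\]
We claim that on the support of $\phi$, for all $n\ge0$,
\begin{equation}\label{psibound}
|\partial_e^n\psi_\alpha(u)|\le C_nF_\alpha(\gamma,e)^n(1+w(\gamma))^{-p}.
\end{equation}
The function $\tr(M(\gamma+u)-D(u))$ is uniformly smooth and vanishes to second order at~$0$. So the $n$-th derivative of the exponential factor is $O((\sqrt\tau|e|)^n)$. The factor $\mathcal W$ is handled by Lemma~\ref{amplitude}.

It remains to treat $\Gamma(V)h_\alpha$ for $V=V_0,V_1$. Let $X=V^{-1}\partial_eV$. Since $\partial_e\Gamma(V)=\Gamma(V)d\Gamma(X)$, the vector $\partial_e^n\Gamma(V)h_\alpha$ is a sum of terms
\[
\Gamma(V)\,d\Gamma(\partial_e^{n_1-1}X)\cdots d\Gamma(\partial_e^{n_s-1}X)\,h_\alpha,\qquad n_1+\dots+n_s=n .
\]
Each $d\Gamma$ changes the occupation numbers by at most one. Hence, on the vectors which occur, $d\Gamma(Y)$ has norm at most $C_n\sum\sqrt{a_ja_l}\,|Y_{jl}|\le C_nm\|Y\|$. Cauchy's estimates give
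\[
X(u)=\partial_eV(0)+O(\tau|u||e|),\qquad\|\partial_e^{n'-1}X\|\le C(\sqrt\tau|e|)^{n'} .
\]
By~\eqref{support}, $m\tau|u|\le\sqrt t$. So a factor $d\Gamma(X)$ costs at most $CF_\alpha(\gamma,e)$. A factor with $n'\ge2$ costs at most $Cm(\sqrt\tau|e|)^{n'}\le C(\sqrt t|e|)^{n'}$. This proves~\eqref{psibound}.

The phase is linear in $u$. We use~\eqref{psibound} with $n=0$, and also after $p$ integrations by parts in an arbitrary direction~$e$. This gives
\[
|\mathcal I_m|\le C\sum_{2|\alpha|+d\le m}\int_{\Omega\cap\Lambda}L_\alpha(\gamma)^{-p}\,d\gamma .
\]
By Lemma~\ref{lemB}, each integral is at most $C\sum_{L\in2^\N}L^{-p}(Lm/\sqrt t)^{p-1}$. There are at most $m^d$ indices~$\alpha$, so~\eqref{goal} follows.
\end{proof}

By Proposition~\ref{reduction}, this proves (ii)$\Rightarrow$(iii), subject to the two lemmas.

\subsection{Proof of Lemma~\ref{lemA}}\label{proofA}
A holomorphic function $N$ on $B_r$, with values in square matrices of size at most~$d$, is called \emph{admissible} if
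\begin{itemize}
\item it is Hermitian at real points;
\item its number of distinct eigenvalues is constant at real points near~$0$;
\item on each real line through~$0$, its analytic eigenvalue branches are convex.
\end{itemize}
On such a line, each branch $\mu$ satisfies
\begin{equation}\label{branch}
0\le\mu''\le(\tr N)'' .
\end{equation}
The eigenvalues $\mu_j$ of $N$ are analytic near $0$, and we call $(\mu_j(0),\nabla\mu_j(0))$ their \emph{jets}. We define $\pi_j$, $\rho_{jl}$ and $K_{jl}$ for $N$ at $0$ as we did for~$M$.

For $\gamma\in\Omega\cap\Lambda$, the function $M(\gamma+\cdot)$ is admissible on a ball of fixed radius, because a line through $\gamma$ has only finitely many points outside~$\Lambda$. Admissibility is preserved by real linear changes of variable, by multiplication by positive constants, and by subtraction of real affine scalar functions. It passes to the blocks of $V^{-1}NV$ when $V$ is a gauge making this matrix block diagonal.

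\subsubsection{Splitting into two blocks}

\begin{lemma}\label{split}
For every $\delta>0$ there is $c>0$ with the following property. Let $N$ be admissible on $B_1$ with $\|N\|\le1$, and assume that two of its jets are at distance at least~$\delta$. Then the distinct eigenvalues of $N(0)$ can be divided into two nonempty groups so that:
\begin{itemize}
\item jets from different groups are at distance at least $c$;
\item for some gauge $V$ on $B_c$ with $\|V^{\pm1}\|\le2$, the matrix $V^{-1}NV$ is block diagonal with respect to the two groups, and the diagonal blocks of $dV(0)$ vanish.
\end{itemize}
If $N$ is algebraic of bounded degree, in the sense of the Appendix, so is~$V$.
\end{lemma}

\begin{proof}
Suppose the groups are chosen, and let $P(u)$ be the sum of the eigenprojections of the first group, for real $u$ near~$0$. It suffices to show that $P$ extends holomorphically to a ball $B_c$, with a bound depending only on~$\delta$. Indeed, the extension is a projection commuting with~$N$, orthogonal at real points. On a smaller ball it is close to $P_0=P(0)$, and the classical formula~\cite[Chapter~I, \S\S4.6 and~6.8]{kato}
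\[
V=\big(PP_0+(\Id-P)(\Id-P_0)\big)\big(\Id-(P-P_0)^2\big)^{-1/2}
\]
gives a gauge with $P=VP_0V^{-1}$. Its derivative $dV(0)=dP(0)(2P_0-\Id)$ has zero diagonal blocks. Both $P$ and $V$ are obtained from $N$ by boundedly many algebraic operations.

Let $\varepsilon\le\delta/2$ be a positive constant depending on~$\delta$, fixed below. If the spectrum of $N(0)$ has diameter at least $\varepsilon$, it has a gap of length $\varepsilon/d$. We split at this gap, and $P$ is a Riesz projection.

Otherwise two gradients differ by at least $\delta/2$. Put $b=\delta/(8d)$. For some unit vector $e_0$, the numbers $\partial_{e_0}\mu_j(0)$ have a gap of length~$4b$. After subtracting a bounded affine function, we may assume that $\|N(0)\|\le\varepsilon$ and $|\partial_{e_0}\mu_j(0)|\ge2b$, with both signs occurring. The first group is that of the positive signs. By~\eqref{branch}, there is $r\in(0,1/4)$, depending on $\delta$ but not on $\varepsilon$, such that the branches $\mu_j(s)$ of $N(se)$ satisfy
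\[
|\mu_j'(s)|\ge b\qquad\text{for real }|s|\le r,\quad|e-e_0|\le r,
\]
with the same signs. We take $\varepsilon=br/8$.

Fix such an $e$, and let $\mu\in[-4\varepsilon,4\varepsilon]$. Each branch takes the value $\mu$ at one point $s_j\in[-r,r]$. The function
\[
g(s)=\det(N(se)-\mu)\Big/\prod_j(s-s_j)
\]
is holomorphic for $|s|\le1/2$, and bounded by the maximum principle. The mean value theorem gives $|g(0)|\ge\min(1,b)^d$. Hence there is $r_1\in(0,r)$, depending only on $\delta$, such that $|g(s)|\ge c$ and $\|N(se)\|\le2\varepsilon$ for complex $|s|\le r_1$. By Cramer's rule,
\[
\|(N(se)-\mu)^{-1}\|\le C|\im s|^{-d}
\]
for these $s$ and for $\mu$ on the boundary of either half disc $\{|\mu|<4\varepsilon,\ \pm\im\mu>0\}$.

For $\pm\im s>0$, let $P_e(s)$ be the Riesz projection of $N(se)$ for the half disc of the same sign. It is holomorphic and bounded by $C|\im s|^{-d}$. Close to the real axis, $\im\mu_j(s)$ has the sign of $\mu_j'(0)\im s$. There $P_e(s)$ is the sum of Rellich's analytic projections over the first group, so $P_e$ is holomorphic across the real axis. On the circle $|s|=r_1$ one has $|s^2-r_1^2|=2r_1|\im s|$. The maximum principle for $(s^2-r_1^2)^dP_e(s)$ therefore gives $\|P_e(s)\|\le C$ for $|s|\le r_1/2$.

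Since $P_e(s)=P(se)$ for small $s$, the term of degree $n$ in the Taylor series of $P$ is bounded by $C^{n+1}$ on the real ball $|e-e_0|\le r$. By Chebyshev's bound on the growth of polynomials, applied in each variable, it is bounded by $C_1^{n+1}$ on $B_1$. The Taylor series gives the required extension.
\end{proof}

Let us differentiate $\pi_l=V\widetilde\pi_lV^{-1}$ at $0$, where $\widetilde\pi_l$ is the eigenprojection of $V^{-1}NV$. We find
\begin{equation}\label{Ksplit}
K_{jl}(e)=\|\pi_j\,\partial_eV(0)\,\pi_l\|\qquad\text{if $j,l$ are in different groups.}
\end{equation}
If $j,l$ are in the same group, $K_{jl}$ is the same for $N$ and for the corresponding block.

\subsubsection{Iteration}

\begin{lemma}\label{iterate}
Let $N$ be admissible on $B_1$ with $\|N\|\le1$. Then
\begin{equation}\label{rhoK}
\rho_{jl}K_{jl}(e)\le C|e| .
\end{equation}
Moreover, for $0<h\le1$ there is a gauge $V$ on $B_{ch}$, with $\|V^{\pm1}\|\le C$, such that $V^{-1}NV$ is block diagonal for a grouping of the eigenspaces of $N(0)$, and:
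\begin{itemize}
\item on $B_{ch}$, each block differs by $O(h^2)$ from the affine Taylor polynomial of any one of its eigenvalues;
\item if $j,l$ are in the same block, then $\pi_j\,dV(0)\,\pi_l=0$;
\item otherwise $\rho_{jl}\ge ch$ and $\|\pi_j\,\partial_eV(0)\,\pi_l\|=K_{jl}(e)$.
\end{itemize}
The constants depend only on $d$ and~$p$.
\end{lemma}

\begin{proof}
Consider an admissible block $N'$ on $B_r$ whose second derivatives are bounded by $C$, and for which $\varrho:=\max\rho_{jl}\le Cr$, the maximum being taken over the block. This holds at the start, with $N'=N$ and $r=1/2$. Let $\ell$ be the affine Taylor polynomial of one eigenvalue of~$N'$. For $r'\le r$, we deduce from~\eqref{branch} that
\begin{equation}\label{blocksize}
\|N'-\ell\|\le C(\varrho+r')^2
\end{equation}
at real points of $B_{r'}$. As $N'$ is within $Cr'^2$ of an affine function, this holds on all of $B_{r'}$.

If $\varrho\le h$, we leave the block as it is. Otherwise we take $r'=c\varrho\le r$ and apply Lemma~\ref{split} to $(N'-\ell)(r'u)/(C\varrho^2)$, two of whose jets are at distance at least~$c$. We obtain a gauge and two blocks on a ball of radius $c\varrho$. By~\eqref{blocksize} and Cauchy's estimates, the new blocks satisfy our hypotheses on the half ball. If $j$ and $l$ are separated at this step, then $c\varrho\le\rho_{jl}\le\varrho$, and $K_{jl}(e)\le C|e|/\varrho$ by~\eqref{Ksplit}.

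The process ends after fewer than $d$ splittings. Let $V$ be the product of the gauges, each extended by the identity on the other blocks. Then $dV(0)$ is the sum of their derivatives. All the gauges and final blocks are defined on $B_{ch}$, and the three properties follow from~\eqref{blocksize} and~\eqref{Ksplit}. Taking $h$ smaller than all the nonzero $\rho_{jl}$ gives~\eqref{rhoK}.
\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{lemA}}]
After a fixed rescaling, apply Lemma~\ref{iterate} to $M(\gamma+\cdot)$ with $h=\tau^{-1/2}$. The resulting gauge $V_0$ has the required properties. Set $V_1=e^{2i\tau M}V_0e^{-2i\tau D}$. On a block $N'$,
\[
V_0^{-1}V_1=e^{2i\tau(N'-\ell)}e^{-2i\tau(D-\ell)},
\]
which is bounded on $B_{ch}$. Differentiating the spectral decomposition of $e^{2i\tau M}$ gives
\[
\|\pi_j\partial_eV_1(0)\pi_l\|\le\|\pi_j\partial_eV_0(0)\pi_l\|+|e^{2i\tau\eta_j}-e^{2i\tau\eta_l}|K_{jl}(e),
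\]
because the derivatives of the eigenvalues cancel against $\partial_eD$. The last term is at most $2\min(1,\tau\rho_{jl}^2)K_{jl}(e)\le2E_{jl}(e)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lemB}}\label{proofB}
We argue with sequences, whose index is omitted. Constants may depend on the sequence, but not on the index. A sequence of maps on an interval $I$ is \emph{tame} if the maps are semialgebraic of bounded complexity. Let $g$ be such a sequence. By Lemma~\ref{regular}, after passing to a subsequence and shrinking~$I$, the maps extend holomorphically to a fixed disc and satisfy
\begin{equation}\label{reg}
|g(s)|+|g'(s)|+|g''(s)|\le C|g(s')|\qquad\text{for all }s,s'\in I .
\end{equation}
We call this \emph{regularizing}~$g$. The property persists under further extraction and shrinking.

\subsubsection{Rotation of the eigenspaces along a curve}

\begin{lemma}\label{curve}
Let $v:I\to\Omega\cap\Lambda$ be a tame sequence, and let $\tau\ge1$ be any sequence of numbers. Set $X_j=D^2\eta_j(v)(v',v')$. After extraction, there is $s_0\in I$ such that, at the point $v(s_0)$ and for all $j,l$,
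\begin{equation}\label{curvebound}
E_{jl}\big(v''(s_0)\big)\le C\big(1+\tau X_j(s_0)\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates adapted to the curve.} Regularize $v$ and then each~$X_j$. In particular $v'$ is bounded, and so is $X_j$ by~\eqref{hess}. For nonempty $\J\subset\{1,\dots,d\}$ define
\[
S=\Big(\int_Iv'\otimes v'\,ds\Big)^{1/2},\qquad H_\J=\frac1\tau+\sum_{j\in\J}\sup_IX_j,\qquad S_\J=(S^2+H_\J\Id)^{1/2}.
\]
These quantities are bounded, and we do not modify them when $I$ shrinks again. Apply Lemma~\ref{doubling} and Cauchy's estimates to $\vartheta\cdot v'$, where $\vartheta\in\R^p$. For every subinterval $I'$ we get, uniformly in $\vartheta$,
\begin{equation}\label{hull}
c\sup_I\big(|\vartheta\cdot v'|+|\vartheta\cdot v''|\big)\le|S\vartheta|\le C_{I'}\sup_{I'}|\vartheta\cdot v'| .
\end{equation}
In particular $S_\J^{-1}v'$ and $S_\J^{-1}v''$ are bounded. Regularize also the maps
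\[
\Sigma_\J=\big((\eta_j-\eta_l)(v),\ S_\J\nabla(\eta_j-\eta_l)(v)\big)_{j,l\in\J},
\]
and let $s_0$ be the midpoint of the resulting interval.

We say that $\J$ is \emph{realized} if, on a fixed ball $B_r$, a gauge makes $M(v(s_0)+S_\J u)$ block diagonal, with a block $N_\J$ of the following kind. It is algebraic of bounded degree, its eigenvalues near $0$ are the $\eta_j(v(s_0)+S_\J u)$ with $j\in\J$, and its numbers $K_{jl}$ at $0$ are those of $M(v(s_0)+S_\J u)$. The full set $\{1,\dots,d\}$ is realized. Let $\J$ be a realized set, and write $H=H_\J$.

\smallskip
\emph{Step 2: the trace of the block.} Let $\psi$ be $\tr N_\J$ minus its affine Taylor polynomial at~$0$. At real points corresponding to $\Lambda$, its Hessian is a sum of some of the $S_\J D^2\eta_jS_\J$. By~\eqref{hess} and density, $\psi$ is convex on the real ball, and $0\le\psi(u)\le C|S_\J u|^2$ there. We claim that
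\begin{equation}\label{tracebound}
\sup_{B_{r/2}}|\psi|\le CH .
\end{equation}
Otherwise, along a subsequence, $H=o(\sup_{B_{r/2}}|\psi|)$. By Lemma~\ref{doubling} we may assume that $\psi/\sup_{B_{r/2}}|\psi|$ converges locally uniformly in $B_r$ to some $\psi_\infty\not\equiv0$. On the real ball this limit is convex and nonnegative, and it vanishes at~$0$. We may also assume that the curves $u(s)=S_\J^{-1}(v(s)-v(s_0))$ converge in $C^1$ to a curve $u_\infty$, and that $\sqrt HS_\J^{-1}$ converges to a symmetric matrix~$T$. Let $I'$ be a fixed interval about $s_0$ on which $u(s)\in B_{r/2}$.

As $v$ stays in $\Lambda$, the labels of the eigenvalues of $N_\J$ persist along the curve. Hence $D^2\psi(u)(u',u')=\sum_{j\in\J}X_j\le H$, and $D^2\psi_\infty(u_\infty)(u_\infty',u_\infty')=0$ on~$I'$. The Hessian being nonnegative, $\nabla\psi_\infty$ is constant along $u_\infty$, and so it is zero there. Thus $\psi_\infty$ vanishes on $u_\infty(I')$. Since $\psi(\sqrt HS_\J^{-1}e)\le CH|e|^2$, it also vanishes at $Te$ for small real~$e$.

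The real zero set of $\psi_\infty$ is convex, contains $0$ and has empty interior. So it is orthogonal to a unit vector~$e_0$. Then $Te_0=0$, and $e_0\cdot u_\infty'=0$ on $I'$. Applying~\eqref{hull} to $\vartheta=S_\J^{-1}e_0$ gives
\[
1=|S\vartheta|^2+H|\vartheta|^2\le C\sup_{I'}|e_0\cdot u'|^2+|\sqrt HS_\J^{-1}e_0|^2\longrightarrow0 .
\]
This contradiction proves~\eqref{tracebound}.

\smallskip
\emph{Step 3: a dichotomy.} Let $\Sigma=|\Sigma_\J(s_0)|$, and let $\ell$ be the affine Taylor polynomial of one eigenvalue of $N_\J$. By~\eqref{tracebound} and~\eqref{branch},
\[
\|N_\J-\ell\|\le C(\Sigma+H)
\]
at real points of $B_{r/4}$. By Lemma~\ref{doubling}, this holds on all of $B_{r/4}$. Hence
$\widetilde N(u)=(N_\J-\ell)(ru/4)/(C(\Sigma+H))$
is admissible on $B_1$ with norm at most one. After extraction, one of two cases occurs.

Suppose first that $\Sigma\ge cH$. Lemma~\ref{split} applies to $\widetilde N$ and divides $\J$ into two nonempty parts. Each part $\J'$ is realized, since $\|S_\J^{-1}S_{\J'}\|\le1$. If $j,l$ lie in different parts, \eqref{Ksplit} gives $K_{jl}(v'')\le C|S_\J^{-1}v''|\le C$, which implies~\eqref{curvebound}.

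Suppose next that $\Sigma=o(H)$. Since $S_\J\ge\sqrt H$, the numbers $\rho_{jl}$ of $\widetilde N$ are at least $cH^{-1/2}$ times those of~$M$. So~\eqref{rhoK} gives $\rho_{jl}K_{jl}(v'')\le C\sqrt H$, and
\[
E_{jl}(v'')\le C\sqrt{\tau H}\qquad\text{for }j,l\in\J .
\]
On the other hand, by~\eqref{reg} for $\Sigma_\J$, we have at $s_0$
\[
X_j-X_l=\big((\eta_j-\eta_l)\circ v\big)''-S_\J\nabla(\eta_j-\eta_l)\cdot S_\J^{-1}v''=O(\Sigma)=o(H).
\]
By~\eqref{reg} for the $X_l$, it follows that $H\le\tau^{-1}+CX_j(s_0)+o(H)$ for every $j\in\J$. Thus~\eqref{curvebound} holds for all $j,l\in\J$.

Starting from $\J=\{1,\dots,d\}$, finitely many applications of this dichotomy cover all pairs.
\end{proof}

\subsubsection{End of the proof}
There is nothing to prove if $p=1$. Otherwise, intersect the set $\{L_\alpha\le L\}$ with an affine hyperplane orthogonal to $\gamma_*$, and project the intersection on one of $p-1$ fixed orthogonal axes of $\gamma_*^\perp$. Regard $L,\alpha,m,t,x,z$ and the hyperplane as real parameters. By the Tarski--Seidenberg theorem, these projections belong to a single semialgebraic family. So each is a union of boundedly many points and intervals~\cite[Chapters~2 and~3]{vdd}. By Fubini's theorem, it suffices to show that each interval has length at most $CLm/\sqrt t$.

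Suppose not. Then there is a sequence of parameters and of intervals whose lengths $\delta$ satisfy $\delta\sqrt t/(Lm)\to\infty$. Semialgebraic choice in families~\cite[Chapter~6]{vdd} gives a tame sequence of curves $v:(0,1)\to\{L_\alpha\le L\}$, each lying in the corresponding hyperplane and having one coordinate affine with slope~$\delta$. Regularize successively
\[
v,\qquad v',\qquad A(v)x,\qquad\pi_j\circ v\ \ (1\le j\le d),\qquad(\Phi_\alpha\circ v)' .
\]
Then apply Lemma~\ref{curve}. At the point $s_0$ it provides, \eqref{reg} and $w(v)\le L$ give
\[
|v''|\le C|v'|,\quad w(v')+w(v'')\le CL,\quad K_{jl}(v')\le C,\quad|(\Phi_\alpha\circ v)''|\le C|\partial_{v'}\Phi_\alpha| .
\]
Set $Y=D^2\Phi_\alpha(v',v')=\tau\sum_ja_jX_j$. Since $v'\perp\gamma_*$, \eqref{hess} gives
\begin{equation}\label{Ylower}
Y\ge c\tau|v'|^2\ge c\tau\delta^2 .
\end{equation}
In particular $\sqrt t\,|v'|\le C\sqrt{mY}$. Since $a_j,a_l\le m$ and all the $X_j$ are nonnegative, \eqref{curvebound} gives
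$\sqrt{a_ja_l}\,E_{jl}(v'')\le C(m+\sqrt{mY})$. Altogether,
\[
F_\alpha(v,v')+F_\alpha(v,v'')\le C\big(\sqrt{mY}+mL\big).
\]
As $L_\alpha(v)\le L$, we obtain
\[
Y=(\Phi_\alpha\circ v)''-\partial_{v''}\Phi_\alpha\le C|\partial_{v'}\Phi_\alpha|+|\partial_{v''}\Phi_\alpha|\le CL\big(\sqrt{mY}+mL\big).
\]
Hence $Y\le CL^2m$. By~\eqref{Ylower}, $\delta^2\le CL^2m/\tau=CL^2m^2/t$, a contradiction. Lemma~\ref{lemB} is proved.\qed

\subsection{Proof of Corollary~\ref{cor}}
The operator $\Delta_0$ has a Schwartz kernel~\cite{hulanicki}, and $\Delta_nf_0$ is localized below $C4^n$. Summing~\eqref{disp} over $n$ gives the first estimate.

The operators $U(t)=e^{-it\Delta_G}\Delta_0$ are uniformly bounded on $L^2$, and
\[
\|U(t)U(t')^*\|_{L^1\to L^\infty}\le C(1+|t-t'|)^{-\sigma}.
\]
This follows from~\eqref{disp} if $|t-t'|\ge1$, and from the boundedness of $\Delta_0:L^2\to L^\infty$ otherwise. By~\cite[Theorem~1.2]{keeltao}, these two bounds imply that $U$ maps $L^2$ to $L^qL^r$ in the stated range. Dilations give $\|\Delta_nf\|_{L^qL^r}\le C2^{ns}\|\Delta_nf_0\|_{L^2}$. The multiplier theorem of~\cite{christ} yields the Littlewood--Paley inequality $\|g\|_{L^r}^2\le C\sum_n\|\Delta_ng\|_{L^r}^2$ for $2\le r<\infty$. Since $q\ge2$, Minkowski's inequality concludes the proof.\qed

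\section{Optimality of the dispersive estimates}\label{sec:opt}
Let $G$ be any step~2 stratified group. As in~\cite[Section~4]{bfg}, we use data carried by one Hermite mode. Let $g\ge0$ be smooth and supported in a small ball of $\Lambda$, on which the $e_j(\lambda)$ are chosen smoothly. Set
\begin{equation}\label{data}
f_0(x,z)=\int e^{i\lambda(z)}e^{-|x_\lambda|^2/4}\,G_\alpha(\lambda,x)\,g(\lambda)\,d\lambda .
\end{equation}
This is a Schwartz function. Its Fourier transform is a constant multiple of $e^{-|\nu|^2}g(\lambda)/\Pf(\lambda)$ times the projection on $h_{\alpha,\eta(\lambda)}$. So $f_0$ is strictly spectrally localized, and
\begin{equation}\label{center}
f(t,0,z)=(1-it)^{-k/2}\int e^{i\lambda(z)+it\zeta(\alpha,\lambda)}g(\lambda)\,d\lambda .
\end{equation}

\subsection{Proof of Theorem~\ref{lower}(a) and end of the proof of Theorem~\ref{main}}
Take $g=1$ near $\lambda^*$. Write $\lambda=(1+s)\lambda^*+u'+u''$, where $u'$ is in the range of $D^2_\lambda\zeta(\alpha,\lambda^*)$, and $u''$ is in its kernel and orthogonal to~$\lambda^*$. These two spaces have dimensions $r$ and $p-1-r$. By homogeneity and Taylor's formula, near $\lambda^*$,
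\[
\Psi(\lambda):=\zeta(\alpha,\lambda)-\nabla_\lambda\zeta(\alpha,\lambda^*)\cdot\lambda=O\big(|u'|^2+|u''|^3\big).
\]
Let $\phi_t(\lambda)=\phi(s,t^{1/2}u',t^{1/3}u'')$, where $\phi\ge0$ is a nonzero bump function with small support about~$0$. For $t\ge1$ we have $g=1$ and $|t\Psi|\le1$ on the support of $\phi_t$. The $L^1$ norm of the Fourier transform of $\phi_t$ does not depend on~$t$. Parseval's formula and~\eqref{center} therefore give
\[
c\,t^{-\frac r2-\frac{p-1-r}3}\le\Big|\int e^{it\Psi}g\,\phi_t\,d\lambda\Big|\le Ct^{\frac k2}\sup_z|f(t,0,z)| .
\]
This proves Theorem~\ref{lower}(a).

In Theorem~\ref{main}, the implication (iii)$\Rightarrow$(iv) is immediate. The case $r\le p-2$ above gives (iv)$\Rightarrow$(i), and the case $r=p-1$ gives the sharpness. Theorem~\ref{main} is proved.\qed

\subsection{Proof of Theorem~\ref{lower}(b)}
For $\beta\in(4,5)$, let $G^\beta$ be the group with $\mathfrak v=\C^4\simeq\R^8$, $\mathfrak z=\R^2$ and
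\[
J_\lambda=i\begin{pmatrix}\beta T_\lambda&0\\0&2\lambda_1\Id+T_\lambda\end{pmatrix},\qquad T_\lambda=\begin{pmatrix}\lambda_1&\lambda_2\\\lambda_2&-\lambda_1\end{pmatrix}.
\]
Then $k=0$, $\Lambda=\{\lambda_1\ne0,\ 2|\lambda_1|\ne|\lambda|\}$ and
\[
\eta_1=\eta_2=\beta|\lambda|,\qquad\eta_3=2|\lambda_1|+|\lambda|,\qquad\eta_4=\big|2|\lambda_1|-|\lambda|\big| .
\]
On each component of $\Lambda$, the function $\zeta(\alpha,\lambda)$ is a linear form plus $(\beta(a_1+a_2)+a_3\pm a_4)|\lambda|$. If $\beta$ is irrational this coefficient never vanishes, so Assumption~\ref{key} holds.

Let $q,l$ be positive integers with $q$ odd and $4<l/q<5$. Choose $\alpha$ so that $(a_1,\dots,a_4)=(q,q,q,q+2l)$. Where $2\lambda_1>|\lambda|$,
\[
\zeta(\alpha,\lambda)=4(q+l)\lambda_1+2(\beta q-l)|\lambda| .
\]
Let $g_1\ge0$ be smooth, of integral one, and supported in the disc of radius $1/10$ about $(1,0)$. Define $f_0$ by~\eqref{data} with $g(\lambda)=q^2g_1(q\lambda)$. All the $a_j\eta_j$ lie in $[2,15]$ on the support of~$g$, so $f_0$ is strictly spectrally localized in $[1,20]$. The $e_j(\lambda)$ can be chosen independently of~$\beta$. Hence $\|f_0\|_{L^1}\le C_{l,q}$, with a constant independent of $\beta\in(4,5)$. Evaluating~\eqref{center} at $z=(-4(q+l)t,0)$, we find
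\[
\|f(t)\|_{L^\infty}\ge\frac12\qquad\text{if }\ t\,\Big|\beta-\frac lq\Big|\le\frac14\cdotp
\]
Choose $t_{l,q}\ge1$ such that $C_{l,q}\,\omega(t_{l,q})\le1/q$. For each $n$, the intervals $\{|\beta-l/q|<1/(4t_{l,q})\}$ with $q\ge n$ cover a dense open subset of $(4,5)$. By Baire's theorem, some irrational $\beta$ belongs to such intervals for arbitrarily large~$q$. On $G^\beta$, the corresponding data satisfy
\[
\|f(t_{l,q})\|_{L^\infty}\ge\frac q2\,\omega(t_{l,q})\|f_0\|_{L^1},
\]
which proves the result.\qed

\appendix
\section{On algebraic functions of bounded degree}
A function $g$ is \emph{algebraic of degree at most $q$} if $P(u,g(u))\equiv0$ for a nonzero polynomial $P$ of degree at most~$q$. For vectors and matrices this is understood entrywise. Bounded degree is preserved by invertible affine substitutions, by rational operations, and by taking roots of monic polynomials of bounded degree. A semialgebraic map has \emph{bounded complexity} if its graph is defined by boundedly many polynomials of bounded degree. Such a map is algebraic of bounded degree, and its derivatives have bounded complexity.

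The first lemma is a known Bernstein-type inequality; see Roytwarf and Yomdin~\cite{ry}. We include a proof.

\begin{lemma}\label{doubling}
Let $B\subset\C^n$ be a ball with real center, $K\subset B$ a compact set, and $U$ a nonempty open subset of $B\cap\R^n$. If $g$ is holomorphic on $B$ and algebraic of degree at most $q$, then $\sup_K|g|\le C\sup_U|g|$, where $C$ depends only on $q,B,K,U$.
\end{lemma}

\begin{proof}
We may assume that $B$ is the unit ball. On a dense set of complex lines through $0$, the restriction of $g$ satisfies an irreducible equation of degree at most~$q$. It is then constant, or takes each value at most $q$ times. Cartwright's theorem~\cite[Chapter~2]{hayman} states that a $q$-valent function $\sum c_js^j$ in the unit disc is bounded by $C_q(1-|s|)^{-2q}\max_{j\le q}|c_j|$. Hence the functions $g$ normalized by $\max_{|\beta|\le q}|\partial^\beta g(0)|=1$ form a normal family, all of whose limits are nonzero. No such limit vanishes identically on~$U$, and the lemma follows by compactness.
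\end{proof}

\begin{lemma}\label{regular}
Let $g_n$ be semialgebraic maps of bounded complexity from an interval to a fixed Euclidean space. There are a subsequence, a compact subinterval $I$ of positive length and an open disc with real center containing~$I$, such that the $g_n$ extend holomorphically to the disc, are algebraic of bounded degree there, and satisfy~\eqref{reg} with $C$ independent of~$n$.
\end{lemma}

\begin{proof}
Each component of $g_n$ has boundedly many discontinuities, and satisfies a square-free polynomial equation of bounded degree. Consider these discontinuities together with the complex zeros of the leading coefficients and of the discriminants. After extraction, these points converge in the Riemann sphere. Take a small disc, centered on the interval, whose closure avoids the limits. For large $n$, each component is the restriction of a holomorphic root on this disc.

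If infinitely many $g_n$ vanish identically there, we are done. Otherwise, divide $g_n$ by its supremum over a fixed compact real interval of the disc. By Lemma~\ref{doubling}, a subsequence converges locally uniformly to a nonzero holomorphic map. It remains to choose $I$ free of zeros of this limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bbg} H. Bahouri, D. Barilari and I. Gallagher, Strichartz estimates and Fourier restriction theorems on the Heisenberg group, {\it Journal of Fourier Analysis and Applications}, {\bf 27} (2021).

\bibitem{bfg} H. Bahouri, C. Fermanian-Kammerer and I. Gallagher, Dispersive estimates for the Schr\"odinger operator on step-2 stratified Lie groups, {\it Analysis \& PDE}, {\bf 9} (2016), pages 545--574; arXiv:1403.5690.

\bibitem{bgx} H. Bahouri, P. G\'erard and C.-J. Xu, Espaces de Besov et estimations de Strichartz g\'en\'eralis\'ees sur le groupe de Heisenberg, {\it Journal d'Analyse Math\'ematique}, {\bf 82} (2000), pages 93--118.

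\bibitem{bf} D. Barilari and S. Flynn, Refined Strichartz estimates for sub-Laplacians in Heisenberg and H-type groups, arXiv:2501.04415.

\bibitem{christ} M. Christ, $L^p$ bounds for spectral multipliers on nilpotent groups, {\it Transactions of the American Mathematical Society}, {\bf 328} (1991), pages 73--81.

\bibitem{hierro} M. Del Hierro, Dispersive and Strichartz estimates on H-type groups, {\it Studia Mathematica}, {\bf 169} (2005), pages 1--20.

\bibitem{vdd} L. van den Dries, {\it Tame Topology and O-minimal Structures}, Cambridge University Press, (1998).

\bibitem{folland} G. B. Folland, {\it Harmonic Analysis in Phase Space}, Princeton University Press, (1989).

\bibitem{hayman} W. K. Hayman, {\it Multivalent Functions}, second edition, Cambridge University Press, (1994).

\bibitem{hulanicki} A. Hulanicki, A functional calculus for Rockland operators on nilpotent Lie groups, {\it Studia Mathematica}, {\bf 78} (1984), pages 253--266.

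\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators}, second edition, Springer, (1976).

\bibitem{keeltao} M. Keel and T. Tao, Endpoint Strichartz estimates, {\it American Journal of Mathematics}, {\bf 120} (1998), pages 955--980.

\bibitem{liess} O. Liess, Curvature properties of the slowness surface of the system of crystal acoustics for cubic crystals, {\it Osaka Journal of Mathematics}, {\bf 45} (2008), pages 173--210.

\bibitem{mm} A. Martini and D. M\"uller, An FIO-based approach to $L^p$-bounds for the wave equation on 2-step Carnot groups: the case of M\'etivier groups, arXiv:2406.04315.

\bibitem{mz} G. M\'etivier and K. Zumbrun, Hyperbolic boundary value problems for symmetric systems with variable multiplicities, {\it Journal of Differential Equations}, {\bf 211} (2005), pages 61--134.

\bibitem{ry} N. Roytwarf and Y. Yomdin, Bernstein classes, {\it Annales de l'Institut Fourier}, {\bf 47} (1997), pages 825--858.

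\bibitem{songtan} M. Song and J. Tan, Decay estimates and Strichartz inequalities for a class of dispersive equations on H-type groups, arXiv:2407.06899.

\bibitem{yang} Z. Yang, Sharp spectral multiplier thresholds on two-step stratified Lie groups, arXiv:2612.37612.

\end{thebibliography}
\end{document}
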